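\documentclass[aps,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Rigorous Bounds on the Transition Points of the 3D $q=3$, 4, and 5
Potts Models by a Two-Sided Variational Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Variational calculations locate the transition of the three-dimensional (3D)
$q$-state Potts model at the crossing of two lower bounds on the partition
function, so that the error of the crossing is not controlled. We derive an
explicit upper bound for the disordered phase from an infrared inequality.
Combined with a product trial state and a one-site inequality, it proves that the
ordering coupling on the simple cubic lattice lies in $[0.513,0.594]$,
$[0.585,0.676]$, and $[0.636,0.742]$ for $q=3$, 4, and 5. Every endpoint is within
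8\% of the Monte Carlo value. We also prove that no spin state has a majority up to
the couplings $0.538$, $0.620$, and $0.683$. The last of these lies above the
tensor product estimate $0.672$ of the $q=5$ transition point.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product variational approach (TPVA) approximates the leading
eigenvector of a layer-to-layer transfer matrix by a product of local
factors~\cite{TPVA}. Gendiar and Nishino applied it to the $q=3$, 4, and 5 Potts
models on the simple cubic lattice, and reported the transition points
$K_{\rm t}=0.5496$, $0.6283$, and $0.672$ together with the latent
heats~\cite{GN}. These models were later treated by tensor
renormalization~\cite{HOTRG,Jha}. The most precise values,
$K_{\rm t}=0.550565$, $0.628608$, and $0.689441$, come from Monte Carlo (MC)
simulations with finite-size extrapolation~\cite{JV,BBD}.

None of these numbers has a proven error bar. In a variational calculation the
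ordered and the disordered trial states both underestimate the partition function,
and their crossing can fall on either side of the true transition. To control it,
one has to bound the disordered phase from the opposite direction.

What has been proved is much weaker than what has been computed. The transition is
known to be of first order for large $q$~\cite{KS} and in high
dimensions~\cite{BC}, but those theorems do not reach the three models above. For
the ordering coupling $K_{\rm c}(q)$, the infrared bound of Fr\"ohlich, Simon, and
Spencer~\cite{FSS} gives the upper bounds $0.76$, $1.02$, and $1.27$. Qiu has
recently sharpened that bound for the Ising model by rotating the vectors that
represent the bond weight~\cite{Qiu}. Any Ising bound carries over to $q>2$ through
the comparison inequality~\cite{Grimmett}
\begin{equation}
e^{K_{\rm c}(q)}-1\le \frac q2\left(e^{K_{\rm c}(2)}-1\right).
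\label{comp}
\end{equation}
However, even the numerical value $K_{\rm c}(2)=0.44331$ yields only $0.608$,
$0.749$, and $0.873$ in Eq.~(\ref{comp}). From below one has
$K_{\rm c}(q)\ge K_{\rm c}(2)$, while bounds of mean-field type~\cite{KeSc} stop at
the mean-field spinodal, $K\approx0.46$, $0.54$, and $0.59$.

In this paper we supply the missing bound on the disordered phase. The main result
is $K_{\rm c}<0.594$, $0.676$, and $0.742$. To our knowledge these are the best
rigorous upper bounds, and Eq.~(\ref{comp}) cannot reach them however well the
Ising model is solved. We complement them with lower bounds of the same relative
accuracy. We do not prove that the transitions are of first order, and we obtain no
value for the latent heat.

Section~II derives a variational bound and an infrared bound from a single
reflection inequality. Section~III bounds the disordered phase. The resulting
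closed formulas are evaluated in Sec.~IV, and Sec.~V gives the conclusions.

\section{Variational approach on the cubic lattice}

\subsection{Model}

The spins take the values $\sigma=1,\dots,q$, where $q\ge3$. Each bond carries the
weight
\begin{equation}
w(\sigma,\sigma')=e^{K\delta_{\sigma\sigma'}}
=\Bigl(1+\frac vq\Bigr)\bigl[1+t\,(q\delta_{\sigma\sigma'}-1)\bigr],
\label{w}
\end{equation}
with $K>0$, $v=e^K-1$, and $t=v/(v+q)$. For a system of $N$ sites we write the
partition function per site as
\begin{equation}
\lim_{N\to\infty}Z^{1/N}=q\,(1+v/q)^3\,\Lambda(K).
\end{equation}
The spontaneous magnetization is
$M=(q\langle\delta_{\sigma_0,1}\rangle-1)/(q-1)$, taken in the infinite-volume
state with all boundary spins equal to 1. It is nondecreasing in $K$. We study
\begin{equation}
K_{\rm c}=\inf\{K: M>0\},\quad K_*=\inf\{K: M>M_*\},
\end{equation}
where $M_*=(q-2)/(2q-2)$. Above $K_*$, more than half of the spins are in the same
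state. The transition is expected to be a single jump from $M=0$ to $M>M_*$, so
that $K_{\rm c}=K_*$. This expectation is not used below.

On a finite graph $H$, let ${\rm P}_H$ be the random-cluster measure. It gives a set
of open bonds the weight $v^{\#{\rm bonds}}q^{\#{\rm clusters}}$. We use the
following standard facts (Chaps.~1, 3, and 4 of Ref.~\cite{Grimmett}).
\begin{itemize}
\item Giving independent uniform spins to the clusters produces the Potts model. In
particular,
${\rm P}_H(x\leftrightarrow y)=(q\langle\delta_{\sigma_x\sigma_y}\rangle-1)/(q-1)$.
\item ${\rm P}_H$ dominates independent percolation with density $t$, and
connection probabilities increase when bonds are added to $H$.
\item Let $\theta_n$ be the probability that the center of a box of radius $n$ is
connected to its boundary, when the boundary is merged into a single vertex. Then
$\theta_n\to M$. The same event has conditional probability at most $\theta_n$,
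whatever the bonds outside the box are.
\end{itemize}

\subsection{Matrices inserted on the bonds}

Consider the periodic lattice with $N=L^3$ sites, where $L\ge6$ is even, and orient
the bonds along the axes. The matrix $w$ is positive definite. Given a real
$q\times q$ matrix $U_b$ for each bond $b$, let $Z[U]$ be the partition function
with the bond weights $w^{1/2}U_b\,w^{1/2}$. The next lemma is the reflection
argument of Refs.~\cite{FSS,FILS} in matrix form.

\begin{lemma}
If every $U_b$ has operator norm at most 1, then $|Z[U]|\le Z$.
\label{refl}
\end{lemma}

\noindent{\it Proof.}
Cut the lattice into mirror halves by two parallel planes that bisect bonds. Attach
a factor $w^{1/2}$ to each half of a cut bond, and sum over the spins of each half
of the lattice. This gives two vectors $\alpha$ and $\beta$ in the tensor product of
the spaces ${\mathbb R}^q$ of the cut bonds. Now $Z[U]$ is the matrix element
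between them of a tensor product of matrices $U_b$ or $U_b^{\rm T}$. Hence
\[
Z[U]^2\le|\alpha|^2|\beta|^2=Z[U']\,Z[U''].
\]
Here $U'$ and $U''$ are obtained by keeping one half, reflecting it onto the other,
and placing the identity on the cut bonds. A matrix is transposed when the
reflection reverses its bond.

Among the finitely many assignments made of the given matrices, their transposes,
and the identity, choose a maximizer of $|Z[U]|$ with the fewest non-identity
bonds. If it has such a bond, cut through it. Then $U'$ and $U''$ are both
maximizers, and one of them has fewer non-identity bonds. This is a contradiction,
so the maximum is $Z$. \hfill$\square$

\medskip
Let $m(\sigma)=1+\mu\,(q\delta_{\sigma,1}-1)$, where $\mu$ is a variational
parameter, and take every $U_b$ to be the projector onto $w^{1/2}m$. The bond
weight factorizes as $(wm)(\sigma)\,(wm)(\sigma')/(m\cdot wm)$, with
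\begin{align*}
(wm)(\sigma)&=(q+v)\,[1+t\mu\,(q\delta_{\sigma,1}-1)],\\
m\cdot wm&=q\,(q+v)\,[1+(q-1)t\mu^2].
\end{align*}
The spins can then be summed independently, and Lemma~\ref{refl} gives
\begin{equation}
\Lambda\ge R(\mu)=
\frac{[1+(q-1)t\mu]^6+(q-1)(1-t\mu)^6}{q\,[1+(q-1)t\mu^2]^3}.
\label{R}
\end{equation}
This is the Bethe bound, which is known for general graphs~\cite{Ruozzi}.

\subsection{Infrared bound}

Let $G_L(x)={\rm P}(0\leftrightarrow x)$ on the periodic lattice, let
$\hat G_L(k)$ be its Fourier transform, and put
$D(k)=\frac13\sum_i\cos k_i$. The case $q=2$ of the following lemma is
Proposition~6.1 of Qiu~\cite{Qiu}, whose proof also uses rotations on the bonds.

\begin{lemma}
For $k\ne0$,
\begin{equation}
\hat G_L(k)\le\frac{c_0-c_1\,[G_L(e_1)-t]}{1-D(k)},
\label{IR}
\end{equation}
where $c_0=(1-t^2)/6t$ and $c_1=[2+(q-2)e^{-K}]/6$.
\label{lemIR}
\end{lemma}

\noindent{\it Proof.}
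Choose $f(\sigma)$ with $\sum f=0$ and $\sum f^2=q$, and write
$f_x=f(\sigma_x)$. By permutation symmetry $\langle f_xf_y\rangle=G_L(x-y)$. The
matrix $C(\sigma,\sigma')=f(\sigma)-f(\sigma')$ is antisymmetric, so
$U_b=\exp(h_b\,w^{-1/2}Cw^{-1/2})$ is orthogonal. The corresponding bond weight is
\[
w+h_bC+\tfrac12h_b^2\,Cw^{-1}C+O(h_b^3).
\]
The constant vector and $f$ are eigenvectors of $w$, with eigenvalues $q+v$ and
$v$. It follows that
\[
(Cw^{-1}C)(\sigma,\sigma')=-(1-t)\,[f(\sigma)f(\sigma')+1/t].
\]
Since $w=1$ off the diagonal, the weight of $b=(x,y)$ equals
\[
w\,\bigl[1+h_b(f_x-f_y)-\tfrac12h_b^2\Gamma_b+O(h_b^3)\bigr],
\]
with $\Gamma_b=(1-t)(f_xf_y+1/t)/w(\sigma_x,\sigma_y)$. By Lemma~\ref{refl},
$Z[U]$ has a maximum at $h=0$. Its second-order term therefore gives
\begin{equation}
\Bigl\langle\Bigl[\sum_bh_b(f_x-f_y)\Bigr]^2\Bigr\rangle
\le\bigl\langle(f_x-f_y)^2+\Gamma_b\bigr\rangle\sum_bh_b^2 .
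\label{second}
\end{equation}

Put $g=G_L(e_1)$. Two neighboring spins agree with probability $[1+(q-1)g]/q$. The
conditional mean of $f_xf_y$ is 1 if they agree and $-1/(q-1)$ otherwise. Using
$e^{-K}=(1-t)/[1+(q-1)t]$, we find
\[
\langle\Gamma_b\rangle=(1-t)^2/t-(q-2)e^{-K}(g-t).
\]
Adding $2(1-g)$ shows that the average on the right of Eq.~(\ref{second}) is
$6[c_0-c_1(g-t)]$. Finally take $h_b=\phi_x-\phi_y$ with $\phi_x=\cos(k\cdot x)$
and with $\phi_x=\sin(k\cdot x)$, and add the two inequalities. \hfill$\square$

\medskip
Let $G$ be a pointwise limit of $G_L$ along a subsequence. It has the cubic
symmetry, and we abbreviate $G(2,1,1)$ as $G_{211}$, and so on. For a polynomial
$\Phi$ we define
\[
[\Phi]=\lim_L\frac1N\sum_k\Phi(D(k))\,\hat G_L(k).
\]
Thus $[D^n]$ is the mean of $G$ at the endpoint of an $n$-step random walk.

If the boxes of radius $n$ around $0$ and $x$ are disjoint, then
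$G_L(x)\le\theta_n^2$. Hence $\limsup\hat G_L(0)/N\le M^2$. For $\Phi\ge0$,
Eq.~(\ref{IR}) now gives
\begin{equation}
[\Phi]\le\Phi(1)M^2+\bigl(c_0-c_1(G_{100}-t)\bigr)
\int\!\frac{d^3k}{(2\pi)^3}\frac{\Phi(D)}{1-D}.
\label{sum}
\end{equation}
We also need
\begin{equation}
G_{100}\ge t,\qquad 0\le G_{211}\le G_{200}.
\label{mono}
\end{equation}
The first inequality is the domination of independent percolation. For the second,
condition on the spins in the planes $x_1=0$ and $x_1=L/2$. The two halves are then
independent mirror copies. If $u_y$ denotes the conditional mean of $f_{(1,y)}$, we
have $G_L(2,y-z)=\langle u_yu_z\rangle\le\langle u_y^2\rangle=G_L(2,0,0)$.

\section{Extension to the disordered phase}

\subsection{One-site relations}

We first examine what happens at a single site. Define
\begin{equation}
t_k=\frac{e^{kK}-1}{e^{kK}+q-1},\quad
a_n=\max_{1\le k\le n}\frac{t_k}{k+(n-k)\,t\,t_k}.
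\label{an}
\end{equation}
Note that $t_k\ge t_1=t$. The following inequality is of the type used in
mean-field bounds~\cite{KeSc} and in Simon's inequality~\cite{Simon}.

\begin{lemma}
Let $x\ne o$ be vertices of a finite graph $H$, and let $x$ have $n$ bonds, ending
at $y_1,\dots,y_n$. Then
\begin{equation}
{\rm P}_H(x\leftrightarrow o)\le a_n\sum_{i=1}^n{\rm P}_H(y_i\leftrightarrow o).
\end{equation}
\label{one}
\end{lemma}

\noindent{\it Proof.}
Condition on all the bonds that do not touch $x$, and consider the clusters they
form. Suppose that $k$ bonds of $x$ lead into a given cluster. Joining $x$ to that
cluster has the total weight $e^{kK}-1$ and removes one factor $q$. The clusters
are therefore joined to $x$ independently, each with its own probability $t_k$.

Now let $k$ refer to the cluster of $o$. If $k=0$, then $x$ is not connected to
$o$. Otherwise it is connected with conditional probability $t_k$. In that case $k$
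of the $y_i$ are certainly connected to $o$, and each of the others is connected
with probability at least $t\,t_k$. The inequality thus holds under every
conditioning. \hfill$\square$

\medskip
Apply the lemma to a box, with $o$ the merged boundary. Iteration gives
$\theta_n\le(6a_6)^n$, and so
\begin{equation}
6a_6<1\quad\Longrightarrow\quad M=0 .
\label{low}
\end{equation}

Next we attach a new site $x$ to $j$ sites of a graph $H$. Let $k_1,k_2,\dots$ be
the numbers of these sites that lie in the various clusters of ${\rm P}_H$.
Averaging Eq.~(\ref{w}) over the spins of the clusters gives the identity
\begin{equation}
\frac{Z_{H+x}}{Z_H}=q\Bigl(1+\frac vq\Bigr)^{j}\,{\rm E}_H\prod_iY_{k_i},
\label{add}
\end{equation}
where
\begin{equation}
Y_k=1+\sum_{l=2}^k\binom kl\,t^l\,\frac{(q-1)^l+(-1)^l(q-1)}{q}.
\label{Y}
\end{equation}
All terms in Eq.~(\ref{Y}) are nonnegative for every $q\ge2$, and the term $l=2$ is
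$\binom k2(q-1)t^2$.

\subsection{Upper bound on the partition function}

We build the lattice one site at a time, as in the sequential cavity
method~\cite{GK}. The neighbors of a newly added site have few bonds, and
Lemma~\ref{one} turns this into a small prefactor. The correlations that remain are
controlled by Eq.~(\ref{sum}).

\begin{prop}
Suppose that $(q-2)e^{-K}\ge3/8$. Then
\begin{equation}
\Lambda\le1+A\,(B+45M^2),
\label{up}
\end{equation}
where
\begin{align}
A&=(q-1)\,t^2\Bigl(1+\frac{(q-2)t}{3}\Bigr)\,a,\label{A}\\
B&=\frac{8(1-t^2)}{3t}+6.33\,t-2.06,\label{B}
\end{align}
and $a=\max(a_3a_4,\,a_3a_5,\,a_4a_5)$.
\label{propup}
\end{prop}

\noindent{\it Proof.}
Add the sites of a large free cube in lexicographic order, sorted first by $x_3$,
then by $x_2$, and then by $x_1$. Each site within distance 3 of the surface
multiplies $Z$ by a bounded factor, so these sites do not affect $\Lambda$.
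Translate any other new site to the origin, and let $H$ be the graph of the earlier
sites.

The new site is attached to $y_i=-e_i$ for $i=1,2,3$. Put
$P_{ij}={\rm P}_H(y_i\leftrightarrow y_j)$ and $S=P_{12}+P_{13}+P_{23}$, and let
$P_{123}$ be the probability that all three sites are connected. The expectation in
Eq.~(\ref{add}) equals
\[
1+(q-1)t^2S+(q-1)(q-2)t^3P_{123},
\]
and $P_{123}\le S/3$. It is therefore enough to show that
\begin{equation}
S\le a\,(B+45M^2).
\label{goal}
\end{equation}

In $H$ the sites $y_1$, $y_2$, and $y_3$ have 3, 4, and 5 neighbors, namely
\begin{align*}
y_1:\ &(-2,0,0),\ (-1,-1,0),\ (-1,0,-1);\\
y_2:\ &(\pm1,-1,0),\ (0,-2,0),\ (0,-1,-1);\\
y_3:\ &(\pm1,0,-1),\ (0,\pm1,-1),\ (0,0,-2).
\end{align*}
Apply Lemma~\ref{one} at both ends of each connection. Since $H$ is a subgraph of
every sufficiently large periodic lattice,
${\rm P}_H(z\leftrightarrow z')\le G(z-z')$. Hence $P_{ij}$ is at most $a$ times the
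sum of $G(z-z')$ over the neighbors $z$ of $y_i$ and $z'$ of $y_j$. The differences
$z-z'$ occur with the following multiplicities.
\begin{center}
\begin{tabular}{c|cccccc}
 & 000 & 110 & 200 & 211 & 220 & 310\\ \hline
$P_{12}$ & 1 & 5 & 1 & 3 & 1 & 1\\
$P_{13}$ & 1 & 6 & 1 & 5 & 1 & 1\\
$P_{23}$ & 1 & 8 & 1 & 8 & 1 & 1
\end{tabular}
\end{center}
Thus $S\le aS_0$, with
\[
S_0=3+19G_{110}+16G_{211}+3(G_{200}+G_{220}+G_{310}).
\]

We compare $S_0$ with random-walk averages. Counting walks of two and four steps
gives
\begin{align*}
36\,[D^2]={}&6+24G_{110}+6G_{200},\\
1296\,[D^4]={}&90+576G_{110}+168G_{200}+288G_{211}\\
&+72G_{220}+96G_{310}+6G_{400}.
\end{align*}
For the polynomial $\Pi=59.4D^4-11.1D^2+0.725$ we obtain
\begin{align*}
[\Pi]-S_0={}&2.85G_{200}-2.8G_{211}+0.3G_{220}\\
&+1.4G_{310}+0.275G_{400}.
\end{align*}
This is nonnegative by Eq.~(\ref{mono}).

Subtract from $\Pi$ its tangent at $D=0.4$. With exact decimal coefficients,
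\begin{align*}
\Phi&=\Pi-6.3264D+2.06092\\
&=(D-0.4)^2(59.4D^2+47.52D+17.412).
\end{align*}
The last factor has a negative discriminant, so $\Phi\ge0$. Moreover
$\Phi(1)=44.75952$.

The Brillouin-zone average of $1/(1-D)$ is Watson's integral
$W=1.516386\ldots$~\cite{Watson}. The averages of $D/(1-D)$ and $D^2/(1-D)$ both
equal $W-1$, and that of $D^4/(1-D)$ equals $W-7/6$. The integral in
Eq.~(\ref{sum}) is consequently
\[
I=44.75952\,W-51.8736,\qquad 15.99<I<16 .
\]
Since $[D]=G_{100}$, Eq.~(\ref{sum}) gives
\begin{align*}
[\Pi]\le{}&45M^2+c_0I+6.3264\,t-2.06092\\
&-(c_1I-6.3264)(G_{100}-t).
\end{align*}
The hypothesis means $c_1\ge19/48$, which implies $c_1I>6.3264$. By
Eq.~(\ref{mono}) the last term can be dropped. What remains is at most
$B+45M^2$, and Eq.~(\ref{goal}) follows. \hfill$\square$

\medskip
Equations (\ref{R}) and (\ref{up}) bound the same quantity from opposite sides.
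Under the hypothesis of Proposition~\ref{propup}, for any $\mu$ and any $M_0\ge0$,
\begin{equation}
R(\mu)-1>A\,(B+45M_0^2)\quad\Longrightarrow\quad M>M_0 .
\label{crit}
\end{equation}
The case $M_0=0$ is a rigorous counterpart of the free-energy crossing used in
TPVA. The general idea of combining an infrared bound with a variational bound goes
back to Biskup and Chayes~\cite{BC}, who worked with mean-field theory.

\subsection{Absence of a majority}

A sharper lower bound is available for $K_*$. We regard the spins different from 1
as a lattice gas. Keeping only its pair interaction gives the rank-two
approximation of Bencs, Borb\'enyi, and Csikv\'ari~\cite{BBC}, which reproduces the
Bethe transition point. Here we keep a plaquette interaction as well.

\begin{prop}
Let $r=q-1$ and $\tau=v/(v+r)$. If
\begin{equation}
\eta=\ln r+3\ln\Bigl(1+\frac vr\Bigr)-3K
+\frac18\ln\bigl[1+12(r-1)\tau^4\bigr]
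\label{eta}
\end{equation}
is positive, then $M\le M_*$.
\label{propmaj}
\end{prop}

\noindent{\it Proof.}
Take a box with boundary spins equal to 1. Let $n_x=1-\delta_{\sigma_x,1}$ and
$V=\{x:n_x=1\}$. The weight of $V$ is the partition function of the free $r$-state
model on $V$, multiplied by $e^K$ for each bond with both ends outside $V$.

Fix all the variables except $n_x$. Let $j$ be the number of occupied neighbors of
$x$, and let $p\le12$ be the number of plaquettes at $x$ whose other three corners
are occupied. We use Eqs.~(\ref{add}) and (\ref{Y}) with $q$ and $t$ replaced by
$r$ and $\tau$. The product $\prod_iY_{k_i}$ is at least $1+(r-1)\tau^2$ times the
number of connected pairs of neighbors. Each of the $p$ plaquettes contains a
different pair of neighbors, and that pair is connected with probability at least
$\tau^2$. By the concavity of the logarithm,
\[
\ln{\rm E}\prod_iY_{k_i}\ge\ln[1+p(r-1)\tau^4]\ge\gamma p,
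\]
where $\gamma=\frac1{12}\ln[1+12(r-1)\tau^4]$. The conditional log-odds of $n_x=1$
are therefore at least
\[
\ln r-6K+\epsilon j+\gamma p,\qquad \epsilon=K+\ln(1+v/r).
\]

This expression is increasing in the other variables. It is exactly the log-odds of
the lattice gas whose weight has the logarithm
\[
(\ln r-6K)\sum_xn_x+\epsilon\sum_{\langle xy\rangle}n_xn_y
+\gamma\sum_{\square}\prod_{x\in\square}n_x .
\]
By Holley's inequality, in the single-site form of Ref.~\cite{GHM}, the Potts
variables $n_x$ dominate this gas with empty boundary conditions. By monotonicity,
the gas converges to a translation-invariant Gibbs state as the box grows.

In terms of $s_x=2n_x-1$, all the multi-spin couplings of the gas are nonnegative,
and the field is
\[
h=\tfrac12(\ln r-6K)+\tfrac64\epsilon+\tfrac{12}{16}\gamma=\eta/2>0 .
\]
Let $\psi(h)$ be its pressure, with the other couplings fixed. The first Griffiths
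inequality~\cite{GKS} gives $\psi(h)\ge\psi(0)$. In a translation-invariant Gibbs
state, $\langle s_0\rangle$ is a subgradient of the convex function $\psi$. Hence
$h\langle s_0\rangle\ge\psi(h)-\psi(0)\ge0$. The gas has density at least $1/2$, so
$\langle\delta_{\sigma_0,1}\rangle\le1/2$ in the Potts model. This is the statement
$M\le M_*$. \hfill$\square$

\section{Numerical results}

It remains to substitute numbers into Eqs.~(\ref{low}), (\ref{crit}), and
(\ref{eta}). No simulation or iterative calculation is involved, and the entries of
Tables~\ref{t1} and \ref{t2} can be checked with a pocket calculator.

Table~\ref{t1} lists the candidates for $6a_6$. The omitted candidate, $k=6$, is
$t_6<1$. All of them are below 1, so $M=0$ at the listed couplings.

\begin{table}[!ht]
\caption{The ratios $6t_k/[k+(6-k)\,t\,t_k]$ that enter Eq.~(\ref{low}).}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
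$q$ & $K$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$\\
\colrule
3 & 0.513 & 0.9392 & 0.9864 & 0.9988 & 0.9781 & 0.9328\\
4 & 0.585 & 0.8746 & 0.9579 & 0.9990 & 0.9939 & 0.9524\\
5 & 0.636 & 0.8131 & 0.9234 & 0.9891 & 0.9989 & 0.9622\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t2} verifies Eq.~(\ref{crit}). In every row $(q-2)e^{-K}>1/2$, and the
maxima that define $a_3$, $a_4$, and $a_5$ are attained at $k=3$. Thus
$a=t_3^2/[3(3+t\,t_3)]$. The last column always exceeds the preceding one, so
$M>M_0$ at the listed couplings.

\begin{table*}[!ht]
\caption{Verification of Eq.~(\ref{crit}). The first three rows bound $K_{\rm c}$,
and the last three bound $K_*$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$q$ & $e^K$ & $K$ & $t$ & $t_3$ & $A$ & $B$ & $M_0$ & $\mu$ &
$A(B+45M_0^2)$ & $R(\mu)-1$\\
\colrule
3 & 1.81  & 0.59333 & 0.212598 & 0.621677 & 0.0039815 & 11.2620 & 0 & 0.68 & 0.04484 & 0.04537\\
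4 & 1.965 & 0.67549 & 0.194361 & 0.622189 & 0.0052929 & 12.3722 & 0 & 0.77 & 0.06548 & 0.06575\\
5 & 2.1   & 0.74194 & 0.180328 & 0.622955 & 0.0063811 & 13.3885 & 0 & 0.81 & 0.08543 & 0.08593\\
3 & 1.84  & 0.60977 & 0.218750 & 0.635458 & 0.0044030 & 10.9318 & 1/4 & 0.72 & 0.06052 & 0.06262\\
4 & 2.02  & 0.70310 & 0.203187 & 0.644204 & 0.0062136 & 11.8085 & 1/3 & 0.81 & 0.10444 & 0.10516\\
5 & 2.18  & 0.77932 & 0.190939 & 0.651816 & 0.0078721 & 12.6056 & 3/8 & 0.86 & 0.14905 & 0.15075\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Finally, Eq.~(\ref{eta}) gives $\eta=3.5\times10^{-4}$ for $q=3$ at $K=0.538$,
$\eta=1.1\times10^{-3}$ for $q=4$ at $K=0.620$, and $\eta=1.2\times10^{-3}$ for
$q=5$ at $K=0.683$. Since $M$ is monotone in $K$, we have proved the following.

\begin{theorem}
For the nearest-neighbor Potts ferromagnet on the simple cubic lattice with $q=3$,
$4$, or $5$, the couplings $K_{\rm c}$ and $K_*$ lie in the intervals of
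Table~\ref{t3}.
\end{theorem}

\begin{table}[!ht]
\caption{Proven intervals, compared with the TPVA~\cite{GN} and MC~\cite{JV,BBD}
estimates of the transition point.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$q$ & $K_{\rm c}$ & $K_*$ & TPVA & MC\\
\colrule
3 & $[0.513,\,0.594]$ & $[0.538,\,0.610]$ & 0.5496 & 0.5506\\
4 & $[0.585,\,0.676]$ & $[0.620,\,0.704]$ & 0.6283 & 0.6286\\
5 & $[0.636,\,0.742]$ & $[0.683,\,0.780]$ & 0.672\phantom{0} & 0.6894\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper bounds on $K_{\rm c}$ exceed the MC values by less than 8\%. The best
that Eq.~(\ref{comp}) could give is 10\%, 19\%, and 27\%. The lower bounds on $K_*$
are 2.3\%, 1.4\%, and 0.9\% below the MC values. They lie strictly above the Bethe
points $0.5320$, $0.6161$, and $0.6800$, which are obtained by dropping the last
term of Eq.~(\ref{eta}).

For $q=5$ the theorem excludes a transition into a phase with $M>3/8$ at the TPVA
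value $0.672$. That value was computed with only five block-spin states~\cite{GN}.

\section{Conclusions}

We have bounded the partition function of the 3D Potts model from above in terms of
its spontaneous magnetization, so that the crossing with a variational trial state
becomes a proof of long-range order. Together with a one-site inequality, this
encloses the ordering points for $q=3$, 4, and 5 to within 8\% of their MC values.
The intervals are much wider than the statistical errors of simulations, but they
involve no extrapolation or truncation. Any certified tensor product bound on
$\Lambda$ that exceeds $R(\mu)$ can be used in Eq.~(\ref{crit}) without further
change. A proof that the latent heat of these three models is positive remains
beyond the present method.

\begin{thebibliography}{99}
\bibitem{TPVA} T.~Nishino, K.~Okunishi, Y.~Hieida, N.~Maeshima, and Y.~Akutsu,
Nucl. Phys. B {\bf 575}, 504 (2000).
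\bibitem{GN} A.~Gendiar and T.~Nishino, Phys. Rev. E {\bf 65}, 046702 (2002);
cond-mat/0102425.
\bibitem{HOTRG} S.~Wang, Z.~Y.~Xie, J.~Chen, B.~Normand, and T.~Xiang,
arXiv:1405.1179.
\bibitem{Jha} R.~G.~Jha, arXiv:2201.01789.
\bibitem{JV} W.~Janke and R.~Villanova, Nucl. Phys. B {\bf 489}, 679 (1997).
\bibitem{BBD} A.~Bazavov, B.~A.~Berg, and S.~Dubey, arXiv:0804.1402. Their $\beta$
equals $K/2$.
\bibitem{KS} R.~Koteck\'y and S.~B.~Shlosman, Commun. Math. Phys. {\bf 83}, 493
(1982).
\bibitem{BC} M.~Biskup and L.~Chayes, Commun. Math. Phys. {\bf 238}, 53 (2003).
\bibitem{FSS} J.~Fr\"ohlich, B.~Simon, and T.~Spencer, Commun. Math. Phys.
{\bf 50}, 79 (1976).
\bibitem{Qiu} Z.~Qiu, {\it Upper and lower bounds for the critical point of the
three-dimensional Ising model}, arXiv:2611.31872.
\bibitem{Grimmett} G.~Grimmett, {\it The Random-Cluster Model} (Springer, Berlin,
2006).
\bibitem{KeSc} H.~Kesten and R.~H.~Schonmann, {\it Behavior in large dimensions of
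the Potts and Heisenberg models}, Rev. Math. Phys. {\bf 1}, 147 (1989).
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb, and B.~Simon, Commun. Math.
Phys. {\bf 62}, 1 (1978).
\bibitem{Ruozzi} N.~Ruozzi, {\it Beyond log-supermodularity: lower bounds and the
Bethe partition function}, in Proceedings of UAI (2013).
\bibitem{Simon} B.~Simon, Commun. Math. Phys. {\bf 77}, 111 (1980).
\bibitem{GK} D.~Gamarnik and D.~Katz, J. Stat. Phys. {\bf 137}, 205 (2009).
\bibitem{Watson} G.~N.~Watson, Quart. J. Math. {\bf 10}, 266 (1939).
\bibitem{BBC} F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari, Commun. Math. Phys.
{\bf 399}, 203 (2023).
\bibitem{GHM} H.-O.~Georgii, O.~H\"aggstr\"om, and C.~Maes, in {\it Phase
Transitions and Critical Phenomena}, Vol.~18 (Academic Press, 2001), Theorem~4.8.
For strictly positive measures on $\{0,1\}^V$, the first dominates the second if,
at every site, its conditional occupation probability given $\xi$ is at least that
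of the second given $\xi'$ whenever $\xi\ge\xi'$.
\bibitem{GKS} R.~B.~Griffiths, J. Math. Phys. {\bf 8}, 478 (1967); D.~G.~Kelly and
S.~Sherman, J. Math. Phys. {\bf 9}, 466 (1968).
\end{thebibliography}
\end{document}
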